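\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width 0.5pt depth 0pt
\vrule height 0.5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

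\begin{document}

\title[A Willmore inequality with boundary and budding]
{A sharp Willmore inequality with boundary and the budding of two-phase membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surface in $\R^3$ with area $4\pi R^2$ and boundary length $L$ satisfies $\int|H|^2+L/R\ge4\pi$. The inequality holds for integral varifolds and is attained by round spheres and by flat disks. It contains both Willmore's inequality and the sharp isoperimetric inequality for minimal surfaces. As an application, we show that the neck condition of J\"ulicher and Lipowsky is the exact threshold for the complete budding of a two-phase vesicle: two round spheres minimize the energy, among surfaces of any symmetry and topology, if and only if the line tension is at least the value given by that condition. We prove that the same threshold governs a diffuse model with two coupled phase fields, and we determine the minimizers of the bending energy of a membrane with a free edge.
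\end{abstract}

\maketitle

\section{Introduction}

A lipid vesicle whose membrane has separated into two phases is modelled by a closed surface $\Sigma=\Sigma_1\cup\Sigma_2\subset\R^3$, where the areas $4\pi R_1^2$, $4\pi R_2^2$ of the phases are prescribed. Following J\"ulicher and Lipowsky \cite{JL93,JL96}, one assigns to it the energy
\begin{equation}\label{eq:JL}
\E=\sum_{i=1,2}k_i\int_{\Sigma_i}(H-c_i)^2\dd\Hs^2+\lambda\,\Hs^1(\Gamma)\,.
\end{equation}
Here $H$ is the arithmetic mean of the principal curvatures, so that $H=1$ on the unit sphere, and $\Gamma$ is the interface between the phases. The constants $k_i$ are bending rigidities, the $c_i$ are spontaneous curvatures, and $\lambda$ is the line tension. We omit the Gauss curvature term, which is a topological constant when both phases have the same Gaussian modulus.

The central prediction of this model is \emph{budding}. The interface becomes shorter when one phase bulges out, and for large $\lambda$ the process ends in a limit shape made of two round spheres joined by an infinitesimal neck. By studying axisymmetric shapes, J\"ulicher and Lipowsky found that the neck closes when $\lambda$ reaches
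\begin{equation}\label{eq:neck}
\lambda_*=k_1\Big(\frac1{R_1}-c_1\Big)+k_2\Big(\frac1{R_2}-c_2\Big)\,.
\end{equation}
This is known as the \emph{neck condition}. Yang, Du and Tu \cite{YDT17} derived it without symmetry from the Euler--Lagrange equations near the neck. Such arguments concern particular families of equilibria, and they do not exclude that a quite different surface has less energy.

The mathematical literature on \eqref{eq:JL} has dealt mainly with existence and approximation. Minimizers were found among surfaces of revolution in \cite{CMV13} and among curvature varifolds in \cite{BLS20}. Diffuse interfaces on the membrane were studied in \cite{Hel15,OR23}. Lledos, Marziani and Olbermann \cite{LMO24} replaced the membrane, too, by a phase field, and proved compactness and a lower bound for the resulting pair of coupled fields. For the bending energy, \cite{OR23} and \cite{LMO24} assume a bound of Li--Yau type \cite{LY82}, which keeps the Willmore energy of the limit below $8\pi$. Two spheres have Willmore energy exactly $8\pi$, so the budded state lies outside the scope of these results.

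\medskip

In the present article we prove that \eqref{eq:neck} is the exact threshold for the global minimality of the budded state. The main step is a geometric inequality for a single phase. Our first result, Theorem \ref{thm1}, states that every compact surface $\Sigma\subset\R^3$, with or without boundary, satisfies
\begin{equation}\label{eq:intro}
\frac1{4\pi}\int_\Sigma H^2\dd\Hs^2+\frac{\Hs^1(\partial\Sigma)}{\sqrt{4\pi\Hs^2(\Sigma)}}\ge1\,,
\end{equation}
with equality only for round spheres and flat round disks. For closed surfaces this is Willmore's inequality. For $H=0$ it is the sharp isoperimetric inequality for minimal surfaces in $\R^3$, due to Brendle \cite{Bre21}. The known inequalities do not connect these two cases. Brendle's theorem and the Cauchy--Schwarz inequality give \eqref{eq:intro} with the first term replaced by twice its square root, which loses a factor $4$ on the sphere. The monotonicity formula \cite{Sim93} is sharp on the sphere, but its boundary term involves the distance from the boundary and not the area.

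The inequality \eqref{eq:intro} also settles the minimization problem for a membrane with a free edge. It goes back to Helfrich \cite{Hel74} and Fromherz \cite{Fro83}, who compared disks, spheres and spherical caps. We show in Corollary \ref{cor:open} that the minimizer is always a disk or a sphere.

\medskip

The coefficient of the length in \eqref{eq:intro} is dictated by the disk. It turns out to be exactly the rate at which a sphere can lower its Willmore energy by opening a small neck. For this reason \eqref{eq:intro} yields the sharp constant in the two-phase problem. Our second result, Theorem \ref{thm2}, states that for $0\le c_i<1/R_i$ the infimum of \eqref{eq:JL} equals the energy of two spheres if and only if $\lambda\ge\lambda_*$, and that in this case there are no other minimizers. Our third result, Theorem \ref{thm3}, is the corresponding statement for the coupled phase fields of \cite{LMO24}. It requires neither a Li--Yau bound nor strict convergence in $BV$.

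\medskip

The proof of \eqref{eq:intro} follows the scheme of Brendle and Eichmair \cite{BE23}, who transport the area measure of the surface to a rotationally invariant measure on the unit ball. We change both measures. The source is weighted by a combination of $1$ and $H^2$. The target is taken from an explicit one-parameter family (Lemma \ref{lem:target}), and the parameter is the isoperimetric ratio of the surface. At one end of the family is the measure with constant line integrals, which suits the disk. At the other end is the uniform measure on the unit sphere, which suits the Gauss map. The argument of \cite{BE23} has recently been extended to varifolds in \cite{Gau26,San26,Tsi26}. We need a version that keeps track of the normal component of the transport, and we prove it in full. For the diffuse model we use the theorem of R\"oger and Sch\"atzle \cite{RS06}, Allard's constancy lemma \cite{All86}, and a reduction to one-dimensional profiles in the spirit of \cite{HT00}.

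We do not identify the minimizers of \eqref{eq:JL} for $\lambda<\lambda_*$. Nor do we treat spontaneous curvatures outside the stated range, or phases with different Gaussian moduli.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects notation and preliminary results. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are stated and proved in Sections \ref{sec:first}, \ref{sec:second} and \ref{sec:third}, respectively, except for the upper bound constructions, which are given in Appendix \ref{app}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item $\Leb^n$ is the Lebesgue measure and $\Hs^k$ the $k$-dimensional Hausdorff measure;
\item $B_r(x)$ is an open ball in $\R^3$, $B=B_1(0)$, and $D_r$ is the open disk of radius $r$ about the origin in $\R^2$;
\item we write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $t_+=\max\{t,0\}$;
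\item for a $2$-rectifiable measure $\mu$, $P=P(x)$ is the projection onto its approximate tangent plane, $\Div_PX=P:DX$ and $X^\perp=X-PX$;
\item $\partial\varphi(x)$ is the subdifferential of a convex or semiconvex function $\varphi$.
\end{enumerate}
We refer to \cite{Sim83} for varifolds and for the differentiation of measures.

\subsection{Membranes}
From now on $H$ denotes the mean curvature \emph{vector}, normalized so that $|H|=1$ on the unit sphere.

\begin{definition}\label{def:membrane}
A \emph{membrane} is a triple $M=(\mu,H,\beta)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\mu=\theta\Hs^2\res S$ is a finite nonzero measure on $\R^3$, where $\theta\ge1$ on $S$, and $\Hs^2$-almost all of $S$ is covered by countably many embedded $C^2$ surfaces;
\item $H\in L^2_\mu(\R^3;\R^3)$, and $H=H^\perp$ $\mu$-almost everywhere;
\item $\beta$ is a finite $\R^3$-valued Radon measure, and
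\begin{equation}\label{eq:firstvar}
\int\Div_PX\dd\mu=-2\int H\cdot X\dd\mu+\int X\cdot\mathrm d\beta\quad\text{for all }X\in C^1_c(\R^3;\R^3)\,.
\end{equation}
\end{enumerate}
We write $\delta V=-2H\mu+\beta$ for the first variation measure, and we set
\[
A(M)=\mu(\R^3)\,,\qquad W(M)=\int|H|^2\dd\mu\,,\qquad L(M)=|\beta|(\R^3)\,.
\]
\end{definition}

By a theorem of Menne \cite{Men13}, an integral varifold with locally bounded first variation is covered, up to a null set, by countably many $C^2$ submanifolds. Hence (i) holds for every such $2$-varifold of finite nonzero mass. In particular, the definition includes the curvature varifolds with boundary of \cite{BLS20}. It also includes every compact $C^{1,1}$ surface with Lipschitz boundary. For an embedded surface, $A$, $W$ and $L$ are the area, the Willmore energy and the boundary length. For an immersed one, $A$ is the area with multiplicity, and $W$ and $L$ are at most the corresponding quantities of the immersion.

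The case without boundary is well known. We recall the short proof.

\begin{lemma}\label{lem:closed}
If $\beta=0$, then $W(M)\ge4\pi$. Equality holds only if $\mu$ is the area measure of a round sphere.
\end{lemma}

\begin{proof}
The monotonicity identity (see \cite{Sim93} and \cite[Appendix A]{KS04}; its proof uses only \eqref{eq:firstvar} and (ii)) gives, for $\mu$-almost every $x_0$,
\[
\pi\theta(x_0)+\int\Big|\frac{H(x)}2+\frac{(x-x_0)^\perp}{|x-x_0|^2}\Big|^2\dd\mu(x)=\frac{W(M)}4\,.
\]
Thus $W(M)\ge4\pi$. If equality holds, then $\theta=1$ almost everywhere and the integrand vanishes for $\mu\otimes\mu$-almost every $(x,x_0)$. For almost every $x$ with $H(x)\ne0$, this says that $\mu$ is concentrated on the sphere of radius $1/|H(x)|$ about $x+H(x)/|H(x)|^2$. Different spheres meet in a null set, so it is always the same sphere, say of radius $r$. Then $4\pi=W(M)\le\mu(\R^3)/r^2$, and $\mu$ fills the sphere.
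\end{proof}

\subsection{Convex functions and optimal transport}\label{sec:convex}
Let $m$ be a probability density that is positive in $B$ and zero outside, and let $\nu$ be a probability measure on $\R^3$. By McCann's form of Brenier's theorem \cite{McC95}, there is a convex function $\psi$ on $B$ whose gradient $T=\nabla\psi$ pushes $m\Leb^3$ forward to $\nu$. The function $\varphi(x)=\sup_{\xi\in B}(x\cdot\xi-\psi(\xi))$ is convex and $1$-Lipschitz on $\R^3$, and
\begin{equation}\label{eq:transport}
\xi\in\partial\varphi(T(\xi))\quad\text{for almost every }\xi\in B\,.
\end{equation}

Now let $\varphi$ be any convex $1$-Lipschitz function and $N$ an embedded $C^2$ surface. Given $x_0\in N$, we use orthonormal coordinates in which $x_0=0$ and $N$ is locally the graph of a $C^2$ function $f$ with $f(0)=0$, $\nabla f(0)=0$. The function $U(z)=\varphi(z,f(z))$ is semiconvex, and
\begin{equation}\label{eq:chain}
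(\xi',y)\in\partial\varphi(z,f(z))\quad\Longrightarrow\quad\xi'+y\nabla f(z)\in\partial U(z)\,.
\end{equation}
We call $x_0$ \emph{regular} if $U$ has a second order Taylor expansion at $0$. This property does not depend on the $C^2$ chart. By Alexandrov's theorem \cite[Theorem 14.25]{Vil09}, $\Hs^2$-almost every point of $N$ is regular, and at a regular point every element of $\partial U(z)$ equals $\nabla U(0)+D^2U(0)z+o(|z|)$. There we set
\[
p=\nabla U(0)\,,\qquad Q_y=D^2U(0)-yD^2f(0)\,.
\]
By \eqref{eq:chain}, $\partial\varphi(x_0)=\{p\}\times I$ for a compact interval $I\subset[-1,1]$. For $y\in I$ and $\xi=(p,y)$, the convex function $w(x)=\varphi(x)-\varphi(0)-\xi\cdot x$ satisfies
\begin{equation}\label{eq:w}
w\ge0\,,\qquad w(z,f(z))=\tfrac12Q_yz\cdot z+o(|z|^2)\,.
\end{equation}
In particular $Q_y\ge0$ for $y\in I$.

\section{The inequality and membranes with a free edge}\label{sec:first}

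We now state the first main result.

\begin{theorem}[Willmore inequality with boundary]\label{thm1}
Let $M$ be a membrane with $A(M)=4\pi R^2$. Then
\begin{equation}\label{eq:main}
W(M)+\frac{L(M)}R\ge4\pi\,.
\end{equation}
Equality holds if and only if one of the following is true:
\begin{enumerate}[label=$(\arabic*)$]
\item $\beta=0$ and $\mu$ is the area measure of a round sphere;
\item $H=0$ and $L(M)^2=4\pi A(M)$.
\end{enumerate}
\end{theorem}

For a smooth compact embedded surface, (2) means that the surface is a flat round disk \cite[Theorem 2]{Bre21}. The equality case of the isoperimetric inequality for varifolds is studied in \cite{Tsi26}; we will not need it.

\begin{corollary}[Membranes with a free edge]\label{cor:open}
Let $-k<k_G\le0$ and $\lambda,R>0$, and let $K$ denote the Gauss curvature. Among smooth compact embedded surfaces $\Sigma\subset\R^3$ of area $4\pi R^2$, with or without boundary, the minimum of
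\[
\int_\Sigma\big(k|H|^2+k_GK\big)\dd\Hs^2+\lambda\Hs^1(\partial\Sigma)
\]
is $4\pi\min\{k+k_G,\lambda R\}$. The minimizers are the flat round disks if $\lambda R<k+k_G$, the round spheres if $\lambda R>k+k_G$, and both if $\lambda R=k+k_G$.
\end{corollary}

\begin{proof}
Since $K\le|H|^2$, the energy is at least $\min\{k+k_G,\lambda R\}\,(W+L/R)$. Theorem \ref{thm1} gives the lower bound and shows that only spheres and disks can attain it. Their energies are $4\pi(k+k_G)$ and $4\pi\lambda R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We prepare the proof with three lemmas. The first one provides the target of the transport. For $s\in(0,1)$ we set
\[
a=\frac2{2-s}\,,\qquad b=\frac1{s(2-s)}\,,
\]
and
\begin{equation}\label{eq:ms}
m_s(\xi)=\frac b{\pi^2}\,\frac{\sqrt{1-|\xi|^2}-\sqrt{(1-|\xi|^2-s^2)_+}}{1-|\xi|^2}\quad\text{for }\xi\in B\,,
\end{equation}
with $m_s=0$ outside $B$. This function is rotationally invariant, and it is positive and continuous in $B$.

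\begin{lemma}[Target measure]\label{lem:target}
We have $\int m_s\dd\xi=1$. For all $p\in\R^2$ and $g,h\in\R$,
\begin{equation}\label{eq:line}
\pi\int_\R m_s(p,y)\,(g-2hy)_+^2\dd y\le b\,g_+^2+a\,h^2\,.
\end{equation}
The inequality is strict if $g>0$ and $h\neq0$.
\end{lemma}

\begin{proof}
We may assume $|p|<1$. Set $\rho=\sqrt{1-|p|^2}$, $t=\min\{s,\rho\}$ and $q=\sqrt{\rho^2-t^2}$. Then
\[
m_s(p,y)=\frac b{\pi^2}\,\frac{\sqrt{\rho^2-y^2}-\sqrt{(q^2-y^2)_+}}{\rho^2-y^2}\quad\text{for }|y|<\rho\,.
\]
We use the elementary integrals
\[
\int_{-r}^r\sqrt{r^2-y^2}\dd y=\frac{\pi r^2}2\,,\qquad
\int_{-r}^r\frac{\sqrt{r^2-y^2}}{\rho^2-y^2}\dd y=\pi\Big(1-\frac{\sqrt{\rho^2-r^2}}\rho\Big)
\]
with $r=\rho$ and $r=q$. They give $\pi\int m_s\dd y=bt/\rho$ and $\pi\int(\rho^2-y^2)m_s\dd y=bt^2/2$, that is,
\begin{equation}\label{eq:moments}
\pi\int m_s(p,y)\dd y=\frac{bt}\rho\,,\qquad\pi\int y^2m_s(p,y)\dd y=\frac b2\,t(2\rho-t)\,.
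\end{equation}
Integrating the first identity over $p$, we obtain
\[
\int m_s\dd\xi=2b\int_0^1\min\{s,\rho\}\dd\rho=bs(2-s)=1\,.
\]

The left side of \eqref{eq:line} is nondecreasing in $g$, so we may assume $g\ge0$. For $0<\gamma\le1$ and $z\in\R$ we have
\begin{equation}\label{eq:elem}
(g+z)_+^2+(g-z)_+^2\le(1+\gamma^{-1})g^2+(1+\gamma)z^2\,.
\end{equation}
Indeed, for $|z|\ge g$ this is Young's inequality. For $|z|\le g$ the right side exceeds the left side by $(1-\gamma)(g^2/\gamma-z^2)\ge0$. We choose $\gamma=t/(2\rho-t)$ and $z=2hy$. Since $m_s$ is even in $y$, \eqref{eq:moments} shows that the left side of \eqref{eq:line} is at most
\[
\frac12\Big(\frac{2\rho}t\,g^2\,\frac{bt}\rho+\frac{2\rho}{2\rho-t}\,4h^2\,\frac b2\,t(2\rho-t)\Big)
=bg^2+a\,\frac{\rho t}s\,h^2\le bg^2+a\rho h^2\,.
\]
This proves \eqref{eq:line}, with strict inequality if $\rho<1$ and $h\ne0$. If $\rho=1$, then $\gamma=s/(2-s)<1$, and for $g>0$ the inequality \eqref{eq:elem} is strict near $z=0$.
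\end{proof}

The next lemma is the Jacobian inequality of \cite{BE23}. In both of the following lemmas, $p$, $I$ and $Q_y$ are the objects of Section \ref{sec:convex}, taken at a point $x_0$ of one of the $C^2$ surfaces $N$ from Definition \ref{def:membrane}.

\begin{lemma}[Jacobian bound]\label{lem:jac}
Let $M$ be a membrane and $\nu=\varrho\mu$ a probability measure. Let $\varphi$ and $T$ be associated with $m=m_s$ and $\nu$ as in \eqref{eq:transport}. Then, for $\mu$-almost every $x_0\in N$,
\[
\varrho(x_0)\le\int_Im_s(p,y)\det Q_y\dd y\,.
\]
\end{lemma}

\begin{proof}
Choose nonnegative functions $\eta_j\in C_c(B)$ with $\eta_j\uparrow m_s$. The push-forward of $\eta_j\Leb^3$ under $T$ has the form $\varrho_j\mu$, and $\varrho_j\uparrow\varrho$ almost everywhere. Let $x_0$ be a regular point with $\theta(x_0)\ge1$ which is a Lebesgue point of every $\varrho_j\theta$ with respect to $\Hs^2\res N$. For $N_r=\{(z,f(z)):|z|\le r\}$, \eqref{eq:transport} gives
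\[
\int_{N_r}\varrho_j\theta\dd\Hs^2\le\int_{\partial\varphi(N_r)}\eta_j\dd\xi\,.
\]
By \eqref{eq:chain}, any $(\xi',y)\in\partial\varphi(z,f(z))$ with $|z|\le r$ satisfies $\xi'=p+Q_yz+o(r)$, uniformly in $|y|\le1$. Hence the slice of $\partial\varphi(N_r)$ at height $y$ lies within distance $O(r)$ of $p$ and has area at most $\pi r^2(|\det Q_y|+o(1))$. If $y\notin I$, the slice is empty for small $r$, because $\partial\varphi$ has a closed graph. Dividing by $\pi r^2$ and using dominated convergence, we find
\[
\varrho_j(x_0)\le\varrho_j(x_0)\theta(x_0)\le\int_I\eta_j(p,y)\det Q_y\dd y\,.
\]
It remains to let $j\to\infty$.
\end{proof}

The third lemma replaces the integration by parts that is available on a smooth surface.

\begin{lemma}[Trace bound]\label{lem:trace}
Let $M$ be a membrane and let $\varphi$ be convex and $1$-Lipschitz. There is $g\in L^1_\mu(\R^3)$ with $\int g\dd\mu\le L(M)$ such that, for $\mu$-almost every $x_0\in N$,
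\[
\tr Q_y\le g(x_0)-2y\,H(x_0)\cdot e_3\quad\text{for all }y\in I\,.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Definition of $g$.} For smooth $F$ with bounded first and second derivatives, define the measure
\[
\Delta_MF=(P:D^2F)\,\mu-\nabla F\cdot\delta V\,.
\]
Testing \eqref{eq:firstvar} with cut-offs of $\nabla F$ shows that $\Delta_MF(\R^3)=0$. Testing it with $\zeta\nabla F-F\nabla\zeta$ shows that
\begin{equation}\label{eq:green}
\int\zeta\dd\Delta_MF=\int F\dd\Delta_M\zeta\quad\text{for all }\zeta\in C_c^\infty(\R^3)\,.
\end{equation}
Let $\varphi_t$ be the convolution of $\varphi$ with a radial mollifier at scale $t$. It is convex, $1$-Lipschitz, and not smaller than $\varphi$. Therefore
\[
\Lambda_t:=\Delta_M\varphi_t+|\beta|\ge-2|H|\mu\,,\qquad\Lambda_t(\R^3)=L(M)\,.
\]
Along a sequence $t\to0$ we have $\Lambda_t\wsto\Lambda$, where $\Lambda\ge-2|H|\mu$ and $\Lambda(\R^3)\le L(M)$. Let $g$ be the density of $\Lambda$ with respect to $\mu$. The singular part of $\Lambda$ is nonnegative, so $\int g\dd\mu\le L(M)$.

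\smallskip\noindent
\textbf{Step 2: Choice of the point.} We have $P(x)=T_xN$ for $\mu$-almost every $x\in N$. By the differentiation theorem for measures, $\mu$-almost every $x_0\in N$ is regular and has the following properties as $r\to0$, where $B_r=B_r(x_0)$:
\begin{itemize}
\item $\mu(B_r\setminus N)+|\delta V|(B_r\setminus N)=o(r^2)$ and $|\delta V|(B_r)=O(r^2)$;
\item the blow-ups at $x_0$ of $\mu$, $H\mu$ and $\Lambda$ converge to $\theta(x_0)\Hs^2\res T_{x_0}N$ multiplied by $1$, $H(x_0)$ and $g(x_0)$, respectively;
\item $H(x_0)$ is orthogonal to $T_{x_0}N$.
\end{itemize}
We fix such a point, take the coordinates of Section \ref{sec:convex}, and let $y\in I$ and $\xi=(p,y)$. Let $w$ be as in \eqref{eq:w}, and define $w_t=\varphi_t-\varphi(0)-\xi\cdot x\ge0$. Since $|\xi|\le1$ and $w_t$ is convex and $2$-Lipschitz,
\begin{equation}\label{eq:twosided}
-2|\delta V|\le\Delta_Mw_t=\Delta_M\varphi_t+\xi\cdot\delta V\le\Lambda_t-2(\xi\cdot H)\mu\,.
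\end{equation}

\smallskip\noindent
\textbf{Step 3: Truncation.} Away from $N$ the function $w$ may be of order $r$ in $B_r$, so we truncate it. By \eqref{eq:w} there is $K>0$ such that $w\le Kr^2/2$ on $N\cap B_r$ for small $r$. Let $\Phi$ be smooth, concave and nondecreasing, with $\Phi(\tau)=\tau$ for $\tau\le Kr^2$ and $\Phi\le2Kr^2$. For small $t$ we have $\Phi'(w_t)=1$ on $N\cap B_r$. The chain rule and \eqref{eq:twosided} give, on $B_r$,
\[
\Delta_M(\Phi\circ w_t)\le\Phi'(w_t)\,\Delta_Mw_t\le\Lambda_t-2(\xi\cdot H)\mu+2|\delta V|\res(B_r\setminus N)\,.
\]
Let $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta(0)>0$, and put $\zeta_r=\zeta(\cdot/r)$. We integrate $\zeta_r$ against this inequality, use \eqref{eq:green}, and let $t\to0$. This yields
\begin{equation}\label{eq:tested}
\int\Phi(w)\dd\Delta_M\zeta_r\le\int\zeta_r\dd\Lambda-2\int\zeta_r\,\xi\cdot H\dd\mu+o(r^2)\,.
\end{equation}
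On the left, the term containing $\delta V$ is $O(r^2\cdot r^{-1}\cdot r^2)$. The integral of $\Phi(w)P:D^2\zeta_r$ over $B_r\setminus N$ is $o(r^2)$, because the integrand is bounded. On $N\cap B_r$ we have $\Phi(w)=w$. Dividing \eqref{eq:tested} by $\theta(x_0)r^2$ and letting $r\to0$, we obtain from \eqref{eq:w}
\[
\int_{\R^2}\tfrac12(Q_yz\cdot z)\,\Delta_z\zeta(z,0)\dd z\le\big(g(x_0)-2\xi\cdot H(x_0)\big)\int_{\R^2}\zeta(z,0)\dd z\,.
\]
The left side equals $\tr Q_y\int\zeta(z,0)\dd z$, and $\xi\cdot H(x_0)=yH(x_0)\cdot e_3$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $M$ be a membrane and $s\in(0,1)$. Suppose that $g_0>0$ satisfies
\begin{equation}\label{eq:g0}
b\,g_0^2A(M)+a\,W(M)=4\pi\,.
\end{equation}
Then $g_0A(M)\le L(M)$, and the inequality is strict unless $H=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:g0}, $\nu=\frac1{4\pi}(bg_0^2+a|H|^2)\mu$ is a probability measure. Let $\varphi$ be associated with $m_s$ and $\nu$, and let $g$ be given by Lemma \ref{lem:trace}. For $y\in I$ we have $Q_y\ge0$ and hence $4\det Q_y\le(\tr Q_y)^2$. With $h=H\cdot e_3$, Lemmas \ref{lem:jac}, \ref{lem:trace} and \ref{lem:target} give, at $\mu$-almost every point,
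\[
bg_0^2+ah^2\le4\pi\int_Im_s(p,y)\det Q_y\dd y\le\pi\int_\R m_s(p,y)(g-2hy)_+^2\dd y\le bg_+^2+ah^2\,.
\]
Thus $g\ge g_0>0$ almost everywhere. The strict form of Lemma \ref{lem:target} then shows that $g>g_0$ almost everywhere on $\{H\ne0\}$. The claim follows from $\int g\dd\mu\le L(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $A,W,L$ for the three quantities of $M$, and let $\ell=L/(4\pi R)$, so that $L^2=4\pi A\ell^2$. We have to show that $W\ge4\pi(1-\ell)$. If $\ell=0$, Lemma \ref{lem:closed} applies and gives the equality case (1). If $\ell\ge1$, the inequality is trivial, and equality is equivalent to (2).

Let $0<\ell<1$, and assume by contradiction that $W\le4\pi(1-\ell)$. We choose $s=\ell$. Then
\[
4\pi-aW\ge4\pi\Big(1-\frac{2(1-\ell)}{2-\ell}\Big)=4\pi b\ell^2=\frac{bL^2}A\,.
\]
Hence \eqref{eq:g0} has a solution $g_0\ge L/A$. Proposition \ref{prop:key} forces $g_0=L/A$ and $H=0$. Now \eqref{eq:g0} reads $b\ell^2=1$, that is, $\ell=2-\ell$. This contradicts $\ell<1$.
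\end{proof}

\section{Second main result: the budding threshold}\label{sec:second}

A \emph{two-phase membrane} is a pair of membranes $M_i=(\mu_i,H_i,\beta_i)$, $i=1,2$, with $\beta_1+\beta_2=0$, together with measurable unit normal fields $n_i$. We write $L=L(M_1)=L(M_2)$ and define
\begin{equation}\label{eq:E}
\E(M_1,M_2)=\sum_{i=1,2}k_i\int|H_i-c_in_i|^2\dd\mu_i+\lambda L\,.
\end{equation}
A closed embedded $C^{1,1}$ surface that is divided into two phases by finitely many closed $C^1$ curves is a two-phase membrane. In that case we take $n_i$ to be the inner normal, and \eqref{eq:E} reduces to \eqref{eq:JL}. In general, the phases may have any topology, and they may overlap or have higher multiplicity.

We fix $k_i,R_i>0$, $\lambda\ge0$ and $0\le c_i<1/R_i$. Let $\lambda_*$ be as in \eqref{eq:neck}, and let
\[
\E_*=4\pi\sum_{i=1,2}k_i(1-c_iR_i)^2
\]
be the energy of two round spheres of radii $R_1$ and $R_2$.

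\begin{theorem}[The neck condition is the exact threshold]\label{thm2}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item \emph{Lower bound.} Every two-phase membrane with $A(M_i)=4\pi R_i^2$ satisfies
\begin{equation}\label{eq:lower}
\E\ge\E_*+(\lambda-\lambda_*)L\,.
\end{equation}
Equality holds if and only if $L=0$, each $\mu_i$ is the area measure of a round sphere, and $n_i$ is its inner normal whenever $c_i>0$.
\item \emph{Upper bound.} For every small $r>0$ there is an embedded $C^{1,1}$ sphere $\Sigma^r$, divided by a circle of length $L=2\pi r$ into two disks of areas $4\pi R_1^2$ and $4\pi R_2^2$, such that
\begin{equation}\label{eq:upper}
\E=\E_*+(\lambda-\lambda_*)L+o(L)\quad\text{as }r\to0\,.
\end{equation}
\end{enumerate}
In particular, the infimum of $\E$ under the two area constraints equals $\E_*$ if $\lambda\ge\lambda_*$, and it is strictly smaller if $\lambda<\lambda_*$. This is true both among all two-phase membranes and among embedded spheres. If $\lambda\ge\lambda_*$, every minimizer is a pair of round spheres.
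\end{theorem}

\begin{proof}
For every vector $H$, every unit vector $n$, and $c,R\in\R$ with $R\neq0$,
\[
|H-cn|^2=(1-cR)\Big(|H|^2-\frac cR\Big)+cR\Big|H-\frac nR\Big|^2\,.
\]
Integrating over a phase of area $4\pi R_i^2$, we get
\begin{equation}\label{eq:split}
\int|H_i-c_in_i|^2\dd\mu_i=(1-c_iR_i)\big(W(M_i)-4\pi c_iR_i\big)+c_iR_i\int\Big|H_i-\frac{n_i}{R_i}\Big|^2\dd\mu_i\,.
\end{equation}
Since $0\le c_iR_i<1$, Theorem \ref{thm1} shows that this is at least
\[
4\pi(1-c_iR_i)^2-\Big(\frac1{R_i}-c_i\Big)L\,.
\]
Multiplying by $k_i$ and summing gives \eqref{eq:lower}.

If equality holds, then both phases give equality in \eqref{eq:main}. Suppose that $L>0$. Then $H_1=0$ and $H_2=0$, so $(\mu_1+\mu_2,0,0)$ is a membrane, which contradicts Lemma \ref{lem:closed}. Hence $L=0$ and both phases are round spheres. The last term in \eqref{eq:split} determines $n_i$ if $c_i>0$. The converse is clear.

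Part (2) is proved in Appendix \ref{app}, and the remaining assertions follow from (1) and (2).
\end{proof}

\begin{remark}
For $\lambda>\lambda_*$, \eqref{eq:lower} gives $L\le(\E-\E_*)/(\lambda-\lambda_*)$, so the neck closes along every minimizing sequence. For $k_i=1$ and $c_i=0$, it says that any division of a closed surface into two parts satisfies
\[
\int_\Sigma|H|^2\dd\Hs^2\ge8\pi-\Big(\frac1{R_1}+\frac1{R_2}\Big)L\,.
\]
Thus a surface with Willmore energy below $8\pi$ has no short neck between two large parts, and by \eqref{eq:upper} the constant is optimal.
\end{remark}

\section{Third main result: coupled phase fields}\label{sec:third}

In this section $c_1=c_2=0$ and $\lambda>0$, so that
\[
\E_*=4\pi(k_1+k_2)\,,\qquad\lambda_*=\frac{k_1}{R_1}+\frac{k_2}{R_2}\,.
\]
Let $\Psi(t)=(1-t^2)^2$ and $\sigma=\int_{-1}^1\sqrt{2\Psi}\dd t$, and set
\[
e_\e(u)=\frac\e2|\nabla u|^2+\frac{\Psi(u)}\e\,,\qquad f_\e(u)=\frac{\Psi'(u)}\e-\e\Delta u\,.
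\]
Let $k\colon\R\to\R$ be a smooth function with values between $k_1$ and $k_2$, such that $k(1)=k_1$ and $k(-1)=k_2$. Up to the normalization of the constants, the energy of \cite{LMO24} is
\begin{equation}\label{eq:F}
\F_\e(u,v)=\frac1{4\sigma}\int_{\R^3}\frac{k(v)}\e f_\e(u)^2\dd x+\frac\lambda{\sigma^2}\int_{\R^3}e_\e(u)\,e_\e(v)\dd x\,.
\end{equation}
The transition layer of $u$ represents the membrane, and $v$ distinguishes its phases. Define $\chi\in C^1(\R)$ by $\chi(t)=\sigma^{-1}\int_{-1}^t\sqrt{2\Psi}$ on $[-1,1]$, extended by $0$ and $1$. Given $(u_\e,v_\e)$, we write
\[
\chi^1_\e=\chi(v_\e)\,,\qquad\chi^2_\e=1-\chi^1_\e\,,\qquad\mu_\e=\sigma^{-1}e_\e(u_\e)\Leb^3\,,\qquad\mu^i_\e=\chi^i_\e\mu_\e\,.
\]
We fix a ball $\Omega$ of radius at least $4(R_1+R_2)$. A sequence of smooth pairs $(u_\e,v_\e)$ with $\e\to0$ is called \emph{admissible} if $u_\e=-1$ outside $\Omega$ and $\mu_\e^i(\R^3)\to4\pi R_i^2$ for $i=1,2$.

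\begin{theorem}[Budding of the diffuse membrane]\label{thm3}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item \emph{Lower bound.} Let $\lambda\ge\lambda_*$. Then $\liminf_{\e\to0}\F_\e(u_\e,v_\e)\ge\E_*$ for every admissible sequence. If $\F_\e(u_\e,v_\e)\to\E_*$, then along a subsequence $\mu_\e^i\wsto\Hs^2\res S_i$, where $S_i$ is a round sphere of radius $R_i$.
\item \emph{Upper bound.} For every $\lambda>0$ there is an admissible sequence such that $\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\E_*$. If $\lambda<\lambda_*$, it can be chosen so that this inequality is strict.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm2}(1) and Proposition \ref{prop:compact} below. Part (2) is proved in Appendix \ref{app}.
\end{proof}

\subsection{Compactness and lower bound}
We abbreviate $e_\e=e_\e(u_\e)$ and $f_\e=f_\e(u_\e)$, and we denote the discrepancy by $\xi_\e=\frac\e2|\nabla u_\e|^2-\Psi(u_\e)/\e$. Let $\nu_\e$ be a Borel unit vector field with $\nabla u_\e=|\nabla u_\e|\nu_\e$, and let $V_\e$ be the varifold with weight $\mu_\e$ and planes $\nu_\e^\perp$. We use two known results.

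\begin{theorem}[{\cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS06}}]\label{thm:RS}
Let $u_\e$ be smooth and equal to $-1$ outside $\Omega$, and let $\mu_\e(\R^3)+\e^{-1}\int f_\e^2\dd x$ be bounded as $\e\to0$. Then $\xi_\e\to0$ in $L^1(\R^3)$, and a subsequence of $V_\e$ converges to an integral varifold with square integrable mean curvature.
\end{theorem}

\begin{lemma}[{Strong constancy lemma \cite[1.(4)]{All86}}]\label{lem:allard}
Let $G_j\ge0$ be bounded in $L^1(D_3)$ and converge in distributions to a constant $c$. If $\nabla G_j=\Div A_j+b_j$ with $A_j,b_j\to0$ in $L^1(D_3)$, then $G_j\to c$ in $L^1(D_2)$.
\end{lemma}

\begin{proposition}[Compactness]\label{prop:compact}
Let $(u_\e,v_\e)$ be an admissible sequence along which $\F_\e(u_\e,v_\e)$ has a finite limit. Then, up to a subsequence, $\mu^i_\e\wsto\mu_i$, where $\mu_1,\mu_2$ belong to a two-phase membrane with
\[
A(M_i)=4\pi R_i^2\,,\qquad\E(M_1,M_2)\le\lim_{\e\to0}\F_\e(u_\e,v_\e)\,.
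\]
\end{proposition}

\begin{proof}
We pass to subsequences without relabeling. By Theorem \ref{thm:RS}, $V_\e\wsto V$, where $V$ is integral with weight $\mu=\theta\Hs^2\res S$. By \cite{Men13}, $S$ is covered up to a null set by countably many $C^2$ surfaces. Moreover $\chi_\e^iV_\e\wsto V_i$ with $V_1+V_2=V$. Hence $V_i$ is rectifiable, with weight $\mu_i=\theta_i\Hs^2\res S$ for a real function $\theta_i\ge0$. All measures are supported in $\overline\Omega$, so $\mu_i(\R^3)=4\pi R_i^2$. The energy bound gives $\int\Psi(v_\e)\dd\mu_\e\le C\e$, and thus
\begin{equation}\label{eq:pure}
\mu_\e\big(\{||v_\e|-1|>\delta\}\big)\to0\quad\text{for every }\delta>0\,.
\end{equation}

\smallskip\noindent
\textbf{Step 1: First variation of the phases.} The tensor
\[
T_\e=e_\e\,\mathrm{Id}-\e\nabla u_\e\otimes\nabla u_\e=e_\e(\mathrm{Id}-\nu_\e\otimes\nu_\e)-\xi_\e\,\nu_\e\otimes\nu_\e
\]
has operator norm at most $e_\e$ and divergence $f_\e\nabla u_\e$. For $X\in C_c^1(\R^3;\R^3)$, therefore,
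\begin{equation}\label{eq:stress}
\int\chi^i_\e\,T_\e:DX\dd x=-\int\chi^i_\e f_\e\nabla u_\e\cdot X\dd x-\int T_\e\nabla\chi_\e^i\cdot X\dd x\,.
\end{equation}
Since $\sigma|\nabla\chi_\e^i|\le e_\e(v_\e)$, we may assume that
\[
\sigma^{-1}\chi^i_\e f_\e\nabla u_\e\Leb^3\wsto2h_i\,,\qquad-\sigma^{-1}T_\e\nabla\chi^i_\e\Leb^3\wsto\beta_i
\]
for finite vector measures $h_i,\beta_i$. Then $\beta_1+\beta_2=0$, the first variation of $V_i$ is $-2h_i+\beta_i$, and
\begin{equation}\label{eq:lengthlb}
|\beta_1|(\R^3)\le\liminf_{\e\to0}\frac1{\sigma^2}\int e_\e(u_\e)e_\e(v_\e)\dd x\,.
\end{equation}

\smallskip\noindent
\textbf{Step 2: Bending energy.} Let $X_1,X_2\in C_c(\R^3;\R^3)$ and $Y=\chi_\e^1X_1+\chi^2_\e X_2$. By Young's inequality,
\[
\frac{k(v_\e)f_\e^2}{4\e}\ge f_\e\nabla u_\e\cdot Y-\frac{\e(\nabla u_\e\cdot Y)^2}{k(v_\e)}\,.
\]
Using $\e|\nabla u_\e|^2=e_\e+\xi_\e$ and \eqref{eq:pure}, we obtain
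\[
\liminf_{\e\to0}\frac1{4\sigma}\int\frac{k(v_\e)}\e f_\e^2\dd x\ge\sum_{i=1,2}\Big(2\int X_i\cdot\mathrm dh_i-\frac1{k_i}\int|X_i^\perp|^2\dd\mu_i\Big)\,.
\]
Since the $X_i$ are arbitrary, $h_i=H_i\mu_i$ for a normal field $H_i\in L^2_{\mu_i}$, and the supremum of the right side is $\sum_ik_i\int|H_i|^2\dd\mu_i$. Together with \eqref{eq:lengthlb} this is the energy inequality. It remains to prove that $\theta_i\ge1$ holds $\mu_i$-almost everywhere. We do so for $i=1$; the other case is the same.

\smallskip\noindent
\textbf{Step 3: Energy near the wells.} For $0<\delta\le1/2$ let $\gamma(t)=-4t\min\{1-t^2,\delta\}$. Then $\gamma^2\le\Psi'\gamma$. Moreover, $\gamma'\ge2$ where $1-t^2<\delta$, and $\gamma'=-4\delta$ where $1-t^2>\delta$. Integration by parts gives
\[
\int\Big(\e\gamma'(u_\e)|\nabla u_\e|^2+\frac{\Psi'(u_\e)\gamma(u_\e)}\e\Big)\dd x=\int f_\e\gamma(u_\e)\dd x\le\int\Big(\frac{\gamma(u_\e)^2}\e+\frac{\e f_\e^2}4\Big)\dd x\,.
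\]
It follows that $\limsup_{\e\to0}\mu_\e(\{1-u_\e^2<\delta\})\le C\delta$. For integers $l\ge2$, let $\tau_l$ be the limit of $\mu_\e\res\{1-u_\e^2<1/l\}$. Then $\tau_l\le\mu$, and the densities $\mathrm d\tau_l/\mathrm d\mu$ decrease to zero $\mu$-almost everywhere.

\smallskip\noindent
\textbf{Step 4: Blow-up.} Assume by contradiction that $0<\theta_1<1$ on a set of positive $\mu$-measure. We may suppose that $\e^{-1}f_\e^2\Leb^3$ and $|\nabla\chi^1_\e|\mu_\e$ converge to finite measures. Choose $x_0$ in that set such that these two limits have finite upper $2$-density at $x_0$, and such that $V$, $\mu_1$ and all $\tau_l$ blow up to multiples of one plane, say $\{x_3=0\}$. From now on $\theta$ and $\theta_1$ denote the values at $x_0$. By Step 3 we may assume that, for some fixed $l$, the $2$-density of $\tau_l$ at $x_0$ is less than $\theta_1/2$.

Magnifying by the factor $1/r$ about $x_0$ replaces $\e$ by $\e/r$. It multiplies the masses of $\e^{-1}f_\e^2\Leb^3$, $|\nabla\chi_\e^1|\mu_\e$ and $\mu_\e$ by $1$, $r^{-1}$ and $r^{-2}$, respectively. We let first $\e\to0$ and then $r\to0$, and take a diagonal sequence. We index the rescaled objects by $j$, and write $\chi_j$ for the rescaled $\chi^1_\e$ and $\lambda_j$ for the rescaled $\mu_\e$. Then $\e_j\to0$,
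\[
\lambda_j\wsto\theta\Hs^2\res\{x_3=0\}\,,\qquad\chi_j\lambda_j\wsto\theta_1\Hs^2\res\{x_3=0\}\,,
\]
and the measures
\[
\omega_j=\Big(|\xi_j|+\e_j|\nabla'u_j|^2+\frac{f_j^2}{\e_j}+|\nabla\chi_j|e_j+\chi_j(1-\chi_j)e_j\Big)\Leb^3
\]
tend to zero on compact sets. For the second term this follows from the varifold convergence, and for the last one from \eqref{eq:pure}. By the choice of $l$, the masses of the measures
\[
\vartheta_j=\chi_j\lambda_j\res\Big(\big(D_1\times(-\tfrac12,\tfrac12)\big)\cap\{u_j^2\le1-1/l\}\Big)
\]
are bounded away from zero for large $j$.

Let $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and set
\[
G_j(x')=\frac1\sigma\int\zeta(x_3)\chi_je_j\dd x_3\,.
\]
We test \eqref{eq:stress} with $X=\zeta(x_3)(Z(x'),0)$, where $Z\in C_c^1(D_3;\R^2)$. Apart from $\sigma\int G_j\Div Z\dd x'$, every term is the integral of $Z$ or $DZ$ against a function that tends to zero in $L^1$. Lemma \ref{lem:allard} gives $G_j\to\theta_1$ in $L^1(D_2)$. Fix $\theta'\in(\theta_1,1)$ and let $E_j=\{x'\in D_2:G_j(x')\ge\theta'\}$. Then $\int_{E_j}G_j\dd x'\to0$, and hence the measures
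\[
\tilde\omega_j=\omega_j+\chi_j\lambda_j\res\big(E_j\times[-1,1]\big)
\]
also tend to zero on compact sets.

\smallskip\noindent
\textbf{Step 5: A full transition on vertical lines.} Let $K=D_2\times(-1,1)$, $\delta_j=\tilde\omega_j(K)+1/j$ and $\Lambda_j=(\lambda_j+\delta_j^{-1}\tilde\omega_j)\res K$. The masses of $\Lambda_j$ are bounded. By Fubini's theorem,
\[
\int\sum_{n\ge1}n^{-5}\Lambda_j(B_{n\e_j}(x))\dd x\le C\e_j^3\,,\qquad\int\vartheta_j(B_{\e_j}(x))\dd x\ge\e_j^3/C\,.
\]
So there are points $x_j$ such that $t_j:=\vartheta_j(B_{\e_j}(x_j))>0$ and
\begin{equation}\label{eq:select}
\Lambda_j(B_{n\e_j}(x_j))\le Cn^5t_j\quad\text{for all }n\in\N\,.
\end{equation}
For fixed $n$ and large $j$, these balls lie in $K$. On $\{|u_j|\le1\}$ we have $e_j\le2/\e_j+|\xi_j|$. Therefore $t_j\le C\e_j^2+C\delta_jt_j$, and so $t_j\le C\e_j^2$. We conclude that, for each $n$,
\begin{equation}\label{eq:small}
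\lambda_j(B_{n\e_j}(x_j))=O(\e_j^2)\,,\qquad\tilde\omega_j(B_{n\e_j}(x_j))=o(\e_j^2)\,.
\end{equation}

Let $U_j(y)=u_j(x_j+\e_jy)$ and $\hat\chi_j(y)=\chi_j(x_j+\e_jy)$. By \eqref{eq:small}, $U_j$ is bounded in $W^{1,2}_{\rm loc}$, hence in $L^6_{\rm loc}$, and $\Delta U_j-\Psi'(U_j)\to0$ in $L^2_{\rm loc}$. Thus $U_j$ is bounded in $W^{2,2}_{\rm loc}(\R^3)$. A subsequence converges locally uniformly and in $W^{1,2}_{\rm loc}$ to a function $U$ with
\[
\Delta U=\Psi'(U)\,,\qquad\nabla'U=0\,,\qquad\tfrac12|\nabla U|^2=\Psi(U)\,.
\]
Since $t_j>0$, we have $U^2\le1-1/l$ at some point. Hence $U(y)=\pm\tanh(\sqrt2(y_3-y_0))$ for some $y_0\in\R$. Its energy density $e=\frac12|\nabla U|^2+\Psi(U)$ is positive and satisfies $\int_\R e\dd y_3=\sigma$. In particular $\lambda_j(B_{\e_j}(x_j))\ge\e_j^2/C$, and \eqref{eq:select} gives $t_j\ge\e_j^2/C$.

On every ball, $\Psi(U_j)$ is eventually bounded away from zero. So \eqref{eq:small} implies $\nabla\hat\chi_j\to0$ and $\hat\chi_j(1-\hat\chi_j)\to0$ in $L^1_{\rm loc}$. A subsequence of $\hat\chi_j$ therefore converges to the constant $0$ or $1$, and $t_j\ge\e_j^2/C$ excludes $0$.

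Choose $n$ with $\int_{-n}^ne\dd y_3>\sigma\theta'$. The functions $\hat\chi_j(\frac12|\nabla U_j|^2+\Psi(U_j))$ converge to $e$ in $L^1(D_1\times(-n,n))$. Their integral over $\{y'\}\times(-n,n)$ thus exceeds $\sigma\theta'$ for all $y'\in D_1$ outside a set of vanishing measure. For these $y'$ we have $x_j'+\e_jy'\in E_j$. Consequently
\[
\tilde\omega_j(B_{(n+1)\e_j}(x_j))\ge(\pi\theta'+o(1))\,\e_j^2\,,
\]
which contradicts \eqref{eq:small}.
\end{proof}

\appendix
\section{Upper bound constructions}\label{app}

Narrow necks have been analysed asymptotically in the physics literature, see \cite{FMRWZ94,JL96}. We use an explicit neck, namely half a period of a Delaunay unduloid.

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Let $0<\tau<1/2$. For $t\in[0,\pi/2]$ define $\rho(t)>0$ and $z(t)$ by
\[
\rho^2=\tau^2\cos^2t+(1-\tau)^2\sin^2t\,,\qquad z'=\rho+\frac{\tau(1-\tau)}\rho\,,\qquad z(0)=0\,.
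\]
We have
\[
(\rho\rho')^2=(\rho^2-\tau^2)\big((1-\tau)^2-\rho^2\big)=\rho^2-\big(\rho^2+\tau(1-\tau)\big)^2\,,
\]
so the curve $(\rho,z)$ is parametrized by arc length. Rotate it about the $x_3$-axis. With respect to the normal pointing towards the axis, the resulting surface has mean curvature $(\rho z')'/(2\rho\rho')=1$. It is vertical along its boundary circles, which have radii $\tau$ and $1-\tau$. By dominated convergence, its area is
\[
2\pi\int_0^{\pi/2}\sqrt{\tau^2\cos^2t+(1-\tau)^2\sin^2t}\dd t=2\pi(1-\tau)+o(\tau)\,.
\]
We close the larger circle by a hemisphere of radius $1-\tau$. This gives an embedded $C^{1,1}$ disk in $\{x_3\ge0\}\cap B_3(0)$ with
\[
A=4\pi+O(\tau)\,,\qquad W=4\pi-2\pi\tau+o(\tau)\,,\qquad L=2\pi\tau\,,
\]
and with $|H-n|=O(\tau)$ uniformly, where $n$ is the inner normal.

Dilate this disk so that its area becomes $4\pi R_i^2$. The factor is $R_i(1+O(\tau))$ and depends continuously on $\tau$. Hence every small $r>0$ is the boundary radius of such a dilated disk, for some $\tau=r/R_i+O(r^2)$. Calling this disk $M_i$, we have
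\[
W(M_i)=4\pi-\frac{2\pi r}{R_i}+o(r)\,,\qquad\int\Big|H_i-\frac{n_i}{R_i}\Big|^2\dd\mu_i=O(r^2)\,.
\]
We reflect $M_2$ in the plane $\{x_3=0\}$. Both disks are vertical along their common boundary, so their union $\Sigma^r$ is an embedded $C^{1,1}$ sphere. Now \eqref{eq:upper} follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Consider first a smooth closed embedded surface $\Sigma\subset\Omega$, divided into phases $\Sigma_1,\Sigma_2$ by a smooth curve. The construction of \cite[Appendix A]{LMO24}, which extends that of \cite{BP93}, gives pairs $(u_\e,v_\e)$ with $u_\e=-1$ outside a compact subset of $\Omega$ and
\[
\mu_\e^i\wsto\Hs^2\res\Sigma_i\,,\qquad\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\E(\Sigma_1,\Sigma_2)\,.
\]
There $u_\e$ is a truncated optimal profile of the signed distance from $\Sigma$. The function $v_\e$ is the same profile of the signed geodesic distance from the interface, extended constantly along the normals. These functions can be taken in $C^{1,1}$ and $C^{0,1}$, respectively. For fixed $\e$, mollifying them changes $\F_\e$ and $\mu^i_\e(\R^3)$ arbitrarily little.

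For small $r$, a translate of $\Sigma^r$ is contained in $\Omega$. By smoothing its profile curve we approximate it by smooth surfaces, with convergence of $\E$ and of both areas. A diagonal argument gives an admissible sequence with $\limsup_{\e\to0}\F_\e\le\E(\Sigma^r)$. If $\lambda<\lambda_*$, then $\E(\Sigma^r)<\E_*$ for small $r$ by \eqref{eq:upper}. If $\lambda\ge\lambda_*$, we let $r\to0$ and take a further diagonal sequence.
\end{proof}

\end{document}
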